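\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ns}{\nabla^{\sharp}}

\title{Bernstein--von Mises Theorems for Covariance Functionals\\ in the Optimal Range of Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the dimension $p$ of a Gaussian covariance matrix may grow with the sample size $n$ while the posterior of a functional remains normal around an efficient estimator. For every nondegenerate functional of H\"older smoothness $s>1$, we construct a data-independent prior for which this holds in total variation when $p=o(n^{1-1/s})$. The range is optimal. It is also necessary to adapt the prior to the functional: a single prior serves all entries of the covariance and precision matrices if and only if $p^2=o(n)$. For a broad class of non-conjugate priors, we further prove posterior contraction at rate $\sqrt{p/n}$ in spectral norm and a dimension-free theorem for linear functionals.
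\end{abstract}

\section{Introduction}

A Bernstein--von Mises (BvM) theorem for a functional $f(\theta)$ states that the laws of
$$\sqrt n\big(f(\theta)-\hat f\big)\,\big|\,X^n\qquad\text{and}\qquad\sqrt n\big(\hat f-f(\theta)\big)\,\big|\,\theta=\theta^*$$
approach the same normal distribution, whose variance is the information bound. Credible intervals are then efficient confidence intervals. In fixed dimension this holds for essentially any smooth prior \cite{vdv}. In growing dimension, both the prior and the curvature of $f$ create a bias that can exceed $n^{-1/2}$ \cite{CR}.

Gao and Zhou \cite{GZ} studied this question for a $p\times p$ Gaussian covariance matrix. Their main theorems concern approximately linear functionals, centered at the plug-in estimator. They assume posterior contraction in spectral norm and stability of the posterior under a shift. For an entry of the precision matrix or an eigenvalue, they obtain the range $p^2\ll n$ under a Wishart prior. Under a non-conjugate Gaussian prior they need $p^3\ll n$ and $p^4\ll n$, respectively. They ask whether non-conjugate posteriors contract at the spectral rate $\sqrt{p/n}$, and they suggest that entries of the covariance matrix should need less than $p\ll n$.

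Silin \cite{Silin} later proved finite-sample bounds. For Wishart priors and certain rank-adjusted priors, he treats linear functionals of rank $r$ when $r^3\ll n$. For nonlinear functionals he needs $p^2\ll n$ even under a Wishart prior, and for general priors he needs $p^5\ll n$. Sarkar, Khare, Ghosh and Wand \cite{SKGW} treat the whole matrix when $p^5\ll n$. Spectral-norm contraction for Wishart priors and their scale mixtures is discussed in \cite{LL,SKGW}. Frequentist theory goes much further. By work of Koltchinskii \cite{K} and Koltchinskii and Zhilova \cite{KZ}, a functional of smoothness $s$ can be estimated efficiently when $p\le n^\alpha$ with $\alpha<1-1/s$, and this exponent is sharp; see also \cite{KL}.

This paper shows that Bayesian inference reaches the frequentist limit. Our main result, Theorem \ref{thm:main}, attaches to each nondegenerate $C^s$ functional a weight that does not depend on the data. After multiplication by this weight, every prior in a broad class satisfies the BvM theorem in total variation whenever
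$$p=o(n^{1-1/s}).$$
No procedure does better (Theorem \ref{thm:lower}). Beyond $p^2=o(n)$, no prior can serve all functionals at once (Theorem \ref{thm:single}). For eigenvalues we obtain $p\le n^{1-\epsilon}$. For linear functionals of the precision matrix and for the log determinant, explicit weights give $p=o(n)$. We also settle the two questions of \cite{GZ} for priors with Lipschitz log-density (Theorems \ref{thm:contract} and \ref{thm:linear}).

Several of our tools have precedents. Rosa \cite{Rosa} proves semiparametric BvM theorems by Stein's method, integrating by parts along a vector field with a cutoff. Our Lemma \ref{lem:stein} is a total variation form of his basic estimate. He removes bias by modifying the functional, as is also done in \cite{CR,Yiu}, whereas we keep the functional and change only the prior. Choosing a prior through a first-order differential equation is the classical device of probability matching \cite{Peers,Stein,Tib}, and priors that cancel a semiparametric bias appear in \cite{YCD}. Our contribution is to solve such equations to all orders in $p/n$, with dimension-free bounds and no excess loss of smoothness, and to combine the local solutions into one prior.

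Section \ref{sec:frame} states the general results, and Section \ref{sec:ex} applies them to particular functionals. Section \ref{sec:disc} compares the resulting regimes and states the lower bounds. Section \ref{sec:proof} contains the proofs.

\subsection{Notation}

Let $\Sym$ be the space of symmetric $p\times p$ matrices, with $\ip AB=\tr(AB)$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_N$. We write $B(A,t)$ for an open spectral ball and $\Theta^t=\bigcup_{A\in\Theta}B(A,t)$. Always $\Omega=\Sigma^{-1}$, and
$$\mathcal C(\Lambda)=\{\Sigma\succ0:\|\Sigma\|\vee\|\Omega\|\le\Lambda\},\qquad q=p+\log n,\qquad\gamma=q/n.$$
Gradients $\nabla$ are taken with respect to the covariance matrix, and $\ns F=\Sigma(\nabla F)\Sigma$.

Let $O$ be open in $\Sym$ or $\Sym^2$, normed by the spectral norm (the larger of the two, for pairs). Let $d_O(x,y)$ be the infimum of the lengths of paths from $x$ to $y$ in $O$. For $\alpha=m+\beta$, with $m\ge0$ an integer and $0<\beta\le1$, the norm $\|F\|_{C^\alpha(O)}$ is the least $b$ such that
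$$\|D^jF\|\le b\quad(0\le j\le m),\qquad\|D^mF(x)-D^mF(y)\|\le b\,d_O(x,y)^\beta.$$
Derivatives carry their operator norms as multilinear maps. This norm is at most the usual H\"older norm, and $C^1$ means bounded and Lipschitz. Positive constants $C,c$, and those in $O(\cdot)$, depend only on the parameters $s,\Lambda,\delta$ introduced below.

\section{A General Framework}\label{sec:frame}

Let $X^n=(X_1,\dots,X_n)$ be i.i.d.\ $N(0,\Sigma^*)$ and let $S=n^{-1}\sum_iX_iX_i^T$. A prior with density $\pi$ with respect to Lebesgue measure $d\Omega$ has posterior
$$d\Pi(\Omega|X^n)\propto\det(\Omega)^{n/2}e^{-n\ip\Omega S/2}\,\pi\,d\Omega.$$
For a measurable functional $f=f(\Sigma)$ that is differentiable near $\Sigma^*$, the efficient variance is
$$V^2(\Sigma)=2\big\|\Sigma^{1/2}\nabla f(\Sigma)\Sigma^{1/2}\big\|_F^2,\qquad V_*=V(\Sigma^*).$$
Write $\mathsf d(W)$ for the total variation distance between the law of $W$ and $N(0,1)$, and $\mathsf d(W|X^n)$ for its posterior version. For an estimator $\hat f$, define
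$$\Err(\Pi,f,\hat f)=\E_{\Sigma^*}\,\mathsf d\bigg(\frac{\sqrt n(f(\Sigma)-\hat f)}{V_*}\,\bigg|\,X^n\bigg)+\mathsf d\bigg(\frac{\sqrt n(\hat f-f(\Sigma^*))}{V_*}\bigg).$$
If $\Err\to0$, then equal-tailed credible intervals for $f$ have asymptotically exact coverage and efficient length.

\subsection{Priors}

For $L\ge1$, call a proper prior \emph{$L$-regular on $\mathcal D$} if
\begin{equation}\label{eq:reg}
\pi\propto\det(\Omega)^ae^{g(\Omega)}\mathbf 1\{\Sigma\in\mathcal D\},\qquad|a|\le L,\qquad|g(\Omega)-g(\Omega')|\le L\|\Omega-\Omega'\|_N.
\end{equation}
The Lipschitz condition is needed only on the support, since McShane's theorem extends $g$ to $\Sym$ with the same constant.

Both priors of \cite{GZ} are $O(1)$-regular. The Wishart prior $\mathcal W_p(I,p+b-1)$ with $b=O(1)$ has $a=(b-2)/2$ and $g=-\tr(\Omega)/2$, and $\mathcal D$ is the whole positive definite cone. The Gaussian prior has $a=0$, $g=-\|\Omega\|_F^2/2$ and $\mathcal D=\mathcal C(2\Lambda)$, so that $L=2\Lambda$. A non-conjugate example with full support is $\pi\propto\exp(-\|\Omega-\Omega_0\|_F)$.

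\begin{thm}\label{thm:contract}
Let $\Sigma^*\in\mathcal C(\Lambda)$, and let $\Pi$ be $L$-regular on $\mathcal D\supset B(\Sigma^*,\delta)$. If $C(\sqrt{p/n}+L/n)\le t\le c$, then
$$\E_{\Sigma^*}\Pi\big(\|\Sigma-\Sigma^*\|\ge2t\,\big|\,X^n\big)\le4e^{-cnt^2}.$$
\end{thm}

Thus the posterior contracts at the rate $\sqrt{p/n}$ whenever $p=o(n)$ and $L=O(\sqrt{np})$. This answers the question in \cite[Section 5.5]{GZ} for these priors, including the Gaussian prior for which it was raised.

\subsection{Approximately Linear Functionals}

We first leave the prior unchanged and use the plug-in centering.

\begin{thm}\label{thm:linear}
Let $\Sigma^*$ and $\Pi$ be as in Theorem \ref{thm:contract}. Let $\Phi=\nabla f(\Sigma^*)\ne0$ and $r=\|\Phi\|_N^2/\|\Phi\|_F^2$, so that $r\le\operatorname{rank}(\Phi)$.
\begin{enumerate}
\item If $f$ is continuously differentiable with $\|\nabla f-\Phi\|_N\le\kappa\|\Phi\|_F$ on $B(\Sigma^*,C\sqrt\gamma)$, then
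$$\Err\big(\Pi,f,f(S)\big)\le C\Big(\sqrt\gamma+L\sqrt{r/n}+\kappa\sqrt q\Big).$$
\item If $f=\ip\Phi\Sigma$ and $\mathcal D$ is the whole cone, then for every $p$,
$$\Err\big(\Pi,f,f(S)\big)\le CL\sqrt{r/n}.$$
\end{enumerate}
\end{thm}

\begin{remark}
For $L=O(1)$, Part 1 covers every linear functional when $p=o(n)$. A remainder that is $o_P(V_*/\sqrt n)$ under the posterior does not affect convergence of distribution functions. Hence the conclusion of \cite[Theorem 2.1]{GZ} holds in this range for all such priors, and for every functional that is approximately linear on $B(\Sigma^*,C\sqrt\gamma)$ in the sense used there. Part 2 needs no spectral contraction and allows $p\gg n$.
\end{remark}

\subsection{Smooth Functionals}

Let $\Theta$ be an arbitrary nonempty set of covariance matrices and let $s>1$. Assume that
\begin{equation}\label{eq:smooth}
U:=\Theta^{4\delta}\subset\mathcal C(\Lambda),\qquad\|f\|_{C^s(U)}\le\Lambda,\qquad\inf_UV\ge1/\Lambda.
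\end{equation}
These are local versions of the conditions for asymptotic normality in \cite{KZ}. Both $f$ and $\Theta$ may vary with $n$.

\begin{thm}\label{thm:main}
Under \eqref{eq:smooth}, there are a bounded function $w\ge0$ and an estimator $\hat f$, constructed from $f,\Theta,n,s,\Lambda,\delta$ alone, with the following property. For every prior $\Pi$ that is $L$-regular on a set $\mathcal D\supset\Theta^\delta$, the prior $d\Pi_w\propto w\,d\Pi$ satisfies
$$\sup_{\Sigma^*\in\Theta}\Err(\Pi_w,f,\hat f)\le C\Big(\sqrt n\,\gamma^{s/2}+\sqrt\gamma+\frac L{\sqrt n}\Big).$$
In particular, the BvM theorem holds uniformly over $\Theta$ if $p=o(n^{1-1/s})$ and $L=o(\sqrt n)$. For $s\le2$ one may take $w=1$ and $\hat f=f(S)$.
\end{thm}

\section{Examples of Matrix Functionals}\label{sec:ex}

In this section $\Sigma^*$ and $\Pi$ are as in Theorem \ref{thm:contract}, with $L=O(1)$. The determinant weights below are assumed to be $\Pi$-integrable, which is automatic when $\mathcal D$ is bounded.

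\subsection{Entries and Quadratic Forms}

Entries and quadratic forms of $\Sigma$ are linear with $r\le2$, so Theorem \ref{thm:linear} applies directly. For $f=\ip\Psi\Omega$ we have $\nabla f=-\Omega\Psi\Omega$ and $\kappa\le C\sqrt{r\gamma}$. Theorem \ref{thm:linear} then extends the range $rp^2=o(n)$ of \cite[Theorem 2.2]{GZ} to every regular prior. An explicit weight enlarges this range to $p=o(n)$, whatever the rank.

\begin{proposition}\label{prop:prec}
Let $f=\ip\Psi\Omega$ with $\Psi\ne0$, let $w=\det(\Sigma)^{p+1}$, and let $\hat f=\frac{n-p-1}n\ip\Psi{S^{-1}}$. Then $\Err(\Pi_w,f,\hat f)\le C\sqrt\gamma$.
\end{proposition}

Since $d\Sigma=\det(\Sigma)^{p+1}d\Omega$, this covers the Gaussian prior $e^{-\|\Sigma\|_F^2/2}d\Sigma$ on $\mathcal C(2\Lambda)$. So a prior that is nearly flat in $\Omega$ suits linear functionals of $\Sigma$, and one that is nearly flat in $\Sigma$ suits linear functionals of $\Omega$.

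\subsection{Log Determinant}

For $f=\log\det\Sigma$ we have $\nabla f=\Omega$, $V^2=2p$ and $\kappa\le C\sqrt{p\gamma}$. Theorem \ref{thm:linear} gives the range $p^3=o(n)$. Jeffreys' weight does better.

\begin{proposition}\label{prop:det}
Let $w=\det(\Sigma)^{(p+1)/2}$ and $\hat f=\log\det S-\sum_{i=1}^p\E\log(\chi^2_{n-i+1}/n)$. If $p=o(n)$, then $\Err(\Pi_w,\log\det,\hat f)\to0$.
\end{proposition}

\subsection{Eigenvalues}

\begin{corollary}
Let $\Theta$ consist of the $\Sigma\in\mathcal C(\Lambda)$ whose $m$-th eigenvalue $\lambda_m$ is at distance at least $1/\Lambda$ from the others, and suppose $\mathcal D\supset\Theta^\delta$. Let $f=\lambda_m$ or $f=1/\lambda_m$. If $p^2=o(n)$, the BvM theorem holds uniformly over $\Theta$ under $\Pi$. If $p\le n^{1-\epsilon}$ for a fixed $\epsilon>0$, it holds under $\Pi_w$ for a suitable $w$.
\end{corollary}

\begin{proof}
Decrease $\delta$ so that the gap is at least $1/(2\Lambda)$ on $U$ and $U\subset\mathcal C(2\Lambda)$. For $\Sigma\in U$ and $\|H\|\le1$, the function $z\mapsto\lambda_m(\Sigma+zH)$ extends holomorphically to $|z|<1/(4\Lambda)$, where it stays within $1/(4\Lambda)$ of $\lambda_m(\Sigma)$ \cite[Section II.3.5]{Kato}. Cauchy's estimates and polarization bound all its derivatives independently of $p$. Also $V=\sqrt2f$. Hence \eqref{eq:smooth} holds for every $s$, with a larger constant. Apply Theorem \ref{thm:main} with $s=2$ and with $s>1/\epsilon$.
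\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison of the Regimes}

The table lists sufficient conditions, up to logarithmic factors, for $L=O(1)$ and constant eigengaps.
\begin{center}\small
\begin{tabular}{|l|l|l|l|l|}
\hline
functional&Wishart \cite{GZ}&Gaussian \cite{GZ}&any regular prior&weighted prior\\\hline
$\sigma_{ij}$, $x^T\Sigma x$&$p\ll n$&$p^2\ll n$&$p\ll n$ $(*)$&not needed\\
$\omega_{ij}$, $x^T\Omega x$&$p^2\ll n$&$p^3\ll n$&$p^2\ll n$&$p\ll n$\\
$\ip\Psi\Omega$, rank $r$&$rp^2\ll n$&$rp^3\ll n$&$rp^2\ll n$&$p\ll n$\\
$\log\det\Sigma$&$p^3\ll n$&$p^3\ll n$&$p^3\ll n$&$p\ll n$\\
eigenvalues&$p^2\ll n$&$p^4\ll n$&$p^2\ll n$&$p\le n^{1-\epsilon}$\\
$C^s$, $s\ge2$&&&$p^2\ll n$&$p\ll n^{1-1/s}$\\\hline
\end{tabular}\\[3pt]
$(*)$ No condition on $p$ is needed if the prior has full support.
\end{center}

\subsection{Sharpness of the Conditions}

The range in Theorem \ref{thm:main} cannot be enlarged, even to $p\asymp n^{1-1/s}$. Lower bounds of this order are known for quadratic risk \cite{KZ,KL}. We adapt Nemirovski's construction \cite{Nem} to obtain the form needed here.

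\begin{thm}\label{thm:lower}
Let $s>1$, $c_0>0$, $\Theta=B(I,1/10)$ and $\delta=1/10$. There is $\Lambda=\Lambda(s,c_0)$ such that, for all large $n$ and all $p\ge c_0n^{1-1/s}$, some $f$ satisfying \eqref{eq:smooth} has
$$\inf_{\Pi,\hat f}\ \sup_{\Sigma^*\in\Theta}\Err(\Pi,f,\hat f)\ge1/25.$$
\end{thm}

The next result shows that the weight must depend on the functional. It concerns arbitrary priors, regular or not.

\begin{thm}\label{thm:single}
Let $\Sigma^*=I$, and let $\mathcal F$ be the set of all entries of $\Sigma$ and of $\Omega$. There are priors $\Pi_n$ with $\max_{f\in\mathcal F}\inf_{\hat f}\Err(\Pi_n,f,\hat f)\to0$ if and only if $p^2=o(n)$.
\end{thm}

\subsection{Scope}

Condition \eqref{eq:smooth} implies $r=O(1)$. For nonlinear functionals with growing $r$, we go beyond the plug-in range only in Propositions \ref{prop:prec} and \ref{prop:det}. We do not treat unknown means, and hence not the discriminant rules of \cite{GZ}. We make no claim about the cost of computing the general weight $w$.

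\section{Proofs}\label{sec:proof}

The lemmas stated along the way are proved in Section \ref{sec:tech}.

\subsection{Proof of Theorem \ref{thm:contract}}

\begin{lemma}\label{lem:gamma}
Let $\mathbb Q$ be a probability on the whole cone with density proportional to $\det(\Omega)^{n/2+a}e^{-n\ip\Omega S/2+g(\Omega)}$, where $n/2+a>0$ and $g$ is as in \eqref{eq:reg}. Let $\|x\|=1$, $\sigma=x^TSx$ and $\xi\sim\mathrm{Gamma}(n/2+a+1,1)$. Under $\mathbb Q$, the variable $x^T\Sigma x$ lies between $(n\sigma/2-L)/\xi$ and $(n\sigma/2+L)/\xi$ in the stochastic order.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
It suffices to show that
\begin{equation}\label{eq:conc}
\Pp(\|S-\Sigma^*\|\ge t)\le2e^{-cnt^2},\qquad\Pi(\|\Sigma-S\|\ge t\,|X^n)\le2e^{-cnt^2}\ \text{ if }\|S-\Sigma^*\|<t.
\end{equation}
The first bound is standard \cite[Theorem 4.6.1]{Ver}. For the second we use a net, as suggested in \cite{GZ}.

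Since $t\le c$, we have $S\in\mathcal C(2\Lambda)$, $B(S,t)\subset\mathcal D$ and $L<n/(4\Lambda)$. So the density in Lemma \ref{lem:gamma} is integrable, and the posterior is $\mathbb Q(\cdot\,|\,\Sigma\in\mathcal D)$. Because $L/n\le t/C$, the lemma and Chernoff's bound for $\xi$ give
$$\mathbb Q\big(|x^T(\Sigma-S)x|\ge t/2\big)\le2e^{-cnt^2}.$$
The sphere has a $1/4$-net of at most $9^p$ points, over which $\|A\|\le2\max_x|x^TAx|$ for $A\in\Sym$. As $nt^2\ge C^2p$, a union bound gives $\mathbb Q(\|\Sigma-S\|\ge t)\le2e^{-cnt^2}$. Conditioning on $\mathcal D$ can only increase the mass of $B(S,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{sec:stein}

\begin{lemma}\label{lem:stein}
Let $Y$ have a density on $\Sym$, let $B=B(Y_0,2t)$, and let $W=W(Y)$ be Lipschitz on $B$. Suppose that $R:B\to\mathbb R$ and $J:B\to\Sym$ satisfy $|R|\le\epsilon$, $|\ip{\nabla W}J-1|\le\epsilon$ and $\|J\|\le t$ almost everywhere. Suppose also that
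$$\E[\zeta\cdot(W-R)]=\E\ip{\nabla\zeta}J$$
for every Lipschitz $\zeta$ vanishing outside $B$. Then $\mathsf d(W)\le4\epsilon+3\Pp(\|Y-Y_0\|\ge t)$.
\end{lemma}

From now on $t=M\sqrt\gamma$ with $M$ a large constant. Since $\Err\le2$, in proving the upper bounds we may assume that $L\le\sqrt n$. Except in Part 2 of Theorem \ref{thm:linear}, we may also assume that $\gamma$ is smaller than any given constant. Both probabilities in \eqref{eq:conc} are then at most $1/n$.

Let $(E_i)$ be an orthonormal basis of $\Sym$, and put $\Gamma H=(\Sigma HS+SH\Sigma)/2$. For $\Sym$-valued fields $v,z$ of the variables $(\Sigma,S)$ and a function $h(\Sigma)$, define
\begin{align*}
\dv^\sharp v&=\sum_i\ip{D_\Sigma v[\Sigma E_i\Sigma]}{E_i},&\mathcal A(v,h)&=\ip v{\Sigma-S-\ns h}-\frac2n\dv^\sharp v,\\
\dv^\flat z&=\sum_i\ip{D_Sz[\Gamma E_i]}{E_i},&\mathcal B(z)&=\ip z{S-\Sigma}-\frac2n\dv^\flat z.
\end{align*}
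Let $\Phi=\nabla f(\Sigma^*)$. Call a field \emph{$\epsilon$-close} if its Frobenius distance from $\Phi$ is at most $\epsilon\|\Phi\|_F$. Statements involving derivatives of Lipschitz maps are meant almost everywhere.

\begin{lemma}\label{lem:crit}
Let $\Sigma^*\in\mathcal C(\Lambda)$ and $t\le\epsilon\le1$.
\begin{enumerate}
\item[(a)] Fix $S\in B(\Sigma^*,t)$. Suppose that on $B(S,2t)$ the prior density is proportional to $\pi e^{nh/2}$, where $\pi$ is $L$-regular and positive there. Suppose that on this ball $f,h,v$ are Lipschitz, $\nabla f$ and $v$ are $\epsilon$-close, and
$$|f(\Sigma)-\hat f-\mathcal A(v,h)|+L\|v\|_N/n\le\epsilon\|\Phi\|_F/\sqrt n.$$
Then $\mathsf d(\sqrt n(f(\Sigma)-\hat f)/V_*\,|X^n)\le C\epsilon+3\Pp(\|\Sigma-S\|\ge t\,|X^n)$ under the resulting posterior.
\item[(b)] Fix $\Sigma=\Sigma^*$. Suppose that for $S\in B(\Sigma^*,2t)$ the maps $\hat f=\hat f(S)$ and $z$ are Lipschitz, $\nabla\hat f$ and $z$ are $\epsilon$-close, and
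$$|\hat f-f(\Sigma^*)-\mathcal B(z)|\le\epsilon\|\Phi\|_F/\sqrt n.$$
Then $\mathsf d(\sqrt n(\hat f-f(\Sigma^*))/V_*)\le C\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For Part 1, take $h=0$ and $v=z=\Phi$ in Lemma \ref{lem:crit}. Both Taylor remainders are at most $2t\kappa\|\Phi\|_F$. So the lemma applies with $\epsilon=t+2\sqrt n\,t\kappa+L\sqrt{r/n}$, unless $\epsilon>1$ and the claim is trivial. Now use \eqref{eq:conc}.

For Part 2, we may assume that $n$ is large and $r\le n$. Let $\bar\E$ average over both the data and the posterior, and put $\Delta=\Sigma-\Sigma^*$. For a unit vector $x$ we have $\sigma\sim(x^T\Sigma^*x)\chi_n^2/n$, so Lemma \ref{lem:gamma} gives
\begin{equation}\label{eq:mom}
\bar\E(x^T\Delta x)^2\le\sum_\pm\E\Big(\frac{n\sigma/2\pm L}\xi-x^T\Sigma^*x\Big)^2\le\frac Cn.
\end{equation}
Consequently $\bar\E|\ip A\Delta|\le C\|A\|_N/\sqrt n$ for fixed $A\in\Sym$. By polarization, $\bar\E\Delta_{ij}^2\le C/n$ in any fixed orthonormal basis.

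Let $W=\sqrt n\ip\Phi{\Sigma-S}/V_*$, and let $\psi$ be a solution of the Stein equation \eqref{eq:steineq} below. Multiply $\psi(W)$ by the posterior density and differentiate with respect to $\Omega$ in the direction $\Phi$. The product vanishes on the boundary of the cone. By \eqref{eq:mom}, it and its derivative are almost surely integrable. Hence the derivative has integral zero, which reads
$$\E\big[\psi(W)(W+R)\,|X^n\big]=\E\Big[\psi'(W)\frac{2\tr(\Sigma\Phi\Sigma\Phi)}{V_*^2}\Big|X^n\Big],\qquad R=\frac{2(a\ip\Phi\Sigma+\partial_\Phi g)}{\sqrt n\,V_*}.$$
Here $\bar\E|R|\le CL\sqrt{r/n}$. In a basis where $\Phi=\operatorname{diag}(d_i)$,
$$\tr(\Sigma\Phi\Sigma\Phi)-V_*^2/2=2\ip{\Phi\Sigma^*\Phi}\Delta+\sum_{i,j}d_id_j\Delta_{ij}^2.$$
The absolute value of this has mean at most $CV_*^2(n^{-1/2}+r/n)$. By \eqref{eq:steineq}, the first term of $\Err$ is at most $CL\sqrt{r/n}$.

For the second term let $W=\sqrt n\ip\Phi{S-\Sigma^*}/V_*$. Identity \eqref{eq:haff} below gives $\E[W\psi(W)]=2\E[\psi'(W)\ip{\Phi\Sigma^*\Phi}S]/V_*^2$. Therefore $\mathsf d(W)\le4\E|\ip{\Phi\Sigma^*\Phi}{S-\Sigma^*}|/V_*^2\le C/\sqrt n$.
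\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Under \eqref{eq:smooth} we have $c\le\|\Phi\|_F\le\|\Phi\|_N\le\Lambda$. For $s\le2$, apply Theorem \ref{thm:linear} with $\kappa=C\gamma^{(s-1)/2}$. From now on,
$$s=2k+\rho,\qquad k\ge1\text{ an integer},\qquad0<\rho\le2.$$

We write $F\in\gamma^jC^\alpha$ if $\|F\|_{C^\alpha}\le C\gamma^j$. For matrix-valued maps, $C^\alpha$ refers to the spectral norm of the values and $C_N^\alpha$ to their nuclear norm. By duality, $\nabla$ maps $C^{\alpha+1}$ to $C_N^\alpha$. By the Leibniz and chain rules, these classes are preserved by bounded bilinear operations and by composition with maps bounded in $C^{\alpha\vee1}$. None of the constants involved depends on $p$.

For an open set $O\subset U$, functions of $(\Sigma,S)$ are defined on the open set $O^{[2]}$ of pairs whose connecting segment lies in $O$. Let $G$ be a standard Gaussian vector in $\Sym$. Then $\E\|G\|^2\le Cp$, and $\Pp(\|G\|>x)\le e^{-cx^2}$ for $x\ge C\sqrt p$ \cite[Corollary 4.4.8]{Ver}. Since $\dv^\sharp v=\E\ip{D_\Sigma v[\Sigma G\Sigma]}G$, and similarly for $\dv^\flat$,
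\begin{equation}\label{eq:gain}
v\in\gamma^jC_N^{\alpha+1}\quad\Longrightarrow\quad n^{-1}\dv^\sharp v,\ n^{-1}\dv^\flat v\in\gamma^{j+1}C^\alpha.
\end{equation}

Let $\varphi_\tau$ be the maximal flow in $U$ of the field
$$u=2\ns f/V^2\in C_N^{s-1}.$$
As $\ip{\nabla f}u=1$, we have $f(\varphi_\tau\Sigma)=f(\Sigma)+\tau$. In particular, trajectories have duration at most $2\Lambda$. For $|\ell|\le\Lambda$, let $O_\ell$ be the open set on which
$$P_\ell\Sigma=\varphi_{\ell-f(\Sigma)}\Sigma$$
is defined. For $\mu\in\Theta^{2\delta}$, let $I_\mu$ be the largest open interval containing $0$ on which $\varphi_\tau\mu\in\Theta^{2\delta}$. Set
$$U_{\ell,\mu}=\{\Sigma\in O_\ell:f(\Sigma)-\ell\in I_\mu\}.$$

\begin{lemma}\label{lem:lip}
If $\rho\le1$ and $b\in\gamma^kC^\rho(O)$ is real-valued, there is $\tilde b\in\gamma^{(s-1)/2}C^1(O)$ with $|\tilde b-b|\le C\gamma^{s/2}$ and $\sup|\tilde b|\le\sup|b|$.
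\end{lemma}

When $\rho>1$ we put $\tilde b=b$.

\begin{lemma}\label{lem:flow}
On $O_\ell$ we have $P_\ell-\mathrm{id}\in C_N^{s-1}$. There is a linear operator $\mathcal T$ on functions on $O_\ell$ such that, for $b\in C^\alpha$ with $1\le\alpha\le s-1$,
$$\ip{\nabla f}{\ns\mathcal Tb}=b,\qquad\|\mathcal Tb\|_{C^\alpha}\le C\|b\|_{C^\alpha},\qquad\sup|\mathcal Tb|\le C\sup|b|.$$
\end{lemma}

\begin{lemma}\label{lem:tube}
There is a constant $\eta\in(0,\delta)$ such that the following hold for $\Sigma\in\Theta^\delta$.
\begin{enumerate}
\item[(a)] If $|f(\Sigma)-\ell|\le\eta$, then $\Sigma\in O_\ell$. Moreover, each $\mu$ with $\|\mu-P_\ell\Sigma\|\le\eta$ satisfies $\mu\in\Theta^{2\delta}$ and $\Sigma\in U_{\ell,\mu}$.
\item[(b)] If $\Sigma\in U_{\ell,\mu}$ and $\|\mu-P_\ell\Sigma\|\le\eta$, then $B(\Sigma,\eta)\subset U_{\ell,\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
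We construct the centering, then a family of local weights, and finally mix these weights. Write $\Sigma_\theta=S+\theta(\Sigma-S)$ and
$$f_0=f,\qquad v_0=z_0=\int_0^1\nabla f(\Sigma_\theta)\,d\theta\in C_N^{s-1},$$
so that $\ip{v_0}{\Sigma-S}=f(\Sigma)-f(S)$. The gradients in the first and second argument are denoted by $\nabla_1$ and $\nabla_2$. Error terms refer to pairs with $\|\Sigma-S\|\le2t$.

\medskip\noindent\textbf{Part I. The centering.} On $U^{[2]}$ define, for $j=1,\dots,k$,
$$Q_j=\frac2n\dv^\flat z_{j-1},\qquad f_j(S)=-Q_j(S,S),\qquad\bar Q_j(\Sigma,S)=Q_j(\Sigma,S)+f_j(S),$$
and, provided $s-2j>1$,
$$z_j=\int_0^1\nabla_2\bar Q_j(\Sigma,\Sigma_\theta)\,d\theta.$$
By \eqref{eq:gain} and induction, $Q_j,f_j\in\gamma^jC^{s-2j}$ and $z_j\in\gamma^jC_N^{s-2j-1}$. Since $\bar Q_j(\Sigma,\Sigma)=0$, we have $\ip{z_j}{S-\Sigma}=\bar Q_j$.

Put $\bar z_k=z_k(\Sigma,\Sigma)$ if $\rho>1$, and $\bar z_k=0$ otherwise. In both cases $\dv^\flat\bar z_k=0$ and $\ip{\bar z_k}{S-\Sigma}=\bar Q_k+O(\gamma^kt^\rho)$. Hence $z=\sum_{j<k}z_j+\bar z_k$ satisfies
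$$\mathcal B(z)=\sum_{j=0}^kf_j(S)-f(\Sigma)+O(\gamma^{s/2}).$$
Define $\hat f=\sum_{j<k}f_j(S)+\tilde f_k(S)$ for $S\in U$, and $\hat f=0$ otherwise. By Lemma \ref{lem:lip}, $\hat f=\sum_{j\le k}f_j(S)+O(\gamma^{s/2})$ on $U$. For $\Sigma=\Sigma^*$ and $S\in B(\Sigma^*,2t)$, both $z$ and $\nabla\hat f$ are within $C\sqrt\gamma$ of $\Phi$ in nuclear norm. Lemma \ref{lem:crit}(b) bounds the second term of $\Err$ as claimed.

\medskip\noindent\textbf{Part II. Local weights.} Fix $|\ell|\le\Lambda$ and $\mu\in\Theta^{2\delta}$. Let $K$ be a constant to be chosen in Part III. Constants in this part may depend on $K$, but not on $\ell$ or $\mu$. On $O_\ell$ let
$$h_0=-K\gamma\|P_\ell\Sigma-\mu\|_F^2.$$
This function is constant along the flow, so $\ip{\nabla f}{\ns h_0}=0$. With $Z=P_\ell\Sigma-\Sigma\in C_N^{s-1}$ we have
$$\|P_\ell\Sigma-\mu\|_F^2=\|\Sigma-\mu\|_F^2+\ip{2(\Sigma-\mu)+Z}Z.$$
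The first term has gradient $2(\Sigma-\mu)$, and the second term lies in $C^{s-1}$. Thus $\ns h_0\in\gamma C^{s-2}$, with values measured in spectral norm.

Let $A=\int_0^1\theta\,D\nabla f(\Sigma_\theta)\,d\theta$. This self-adjoint operator on $\Sym$ is bounded in $C^{s-2}$ as a map from the spectral norm to the nuclear norm. Integration by parts in $\theta$ gives
\begin{equation}\label{eq:A}
v_0=\nabla f(\Sigma)-A[\Sigma-S].
\end{equation}
On $O_\ell^{[2]}$ define, for $j=1,\dots,k$,
\begin{align*}
R_j&=\frac2n\dv^\sharp v_{j-1}+\sum_{i=1}^{j-1}\ip{v_{j-i}}{\ns h_i},&b_j(\Sigma)&=f_j(\Sigma)-R_j(\Sigma,\Sigma),\\
F_j(\Sigma,S)&=b_j(\Sigma)+R_j(\Sigma,S),&h_j&=\mathcal Tb_j+\mathbf 1\{j=1\}h_0,
\end{align*}
where $\mathcal Tb_k$ is to be read as $\mathcal T\tilde b_k$. Provided $s-2j>1$, also define
$$v_j=\int_0^1\nabla_1F_j(\Sigma_\theta,S)\,d\theta-A[\ns h_j(\Sigma)].$$
We claim that
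\begin{equation}\label{eq:orders}
R_j,b_j,F_j\in\gamma^jC^{s-2j},\qquad\ns h_j\in\gamma^jC^{s-2j-1},\qquad v_j\in\gamma^jC_N^{s-2j-1},
\end{equation}
the last two when $s-2j>1$. Assume this for smaller indices. The first term of $R_j$ is covered by \eqref{eq:gain}. In each remaining term both indices lie between $1$ and $j-1$, so the term belongs to $\gamma^jC^{s-2j+1}$. This proves the first assertion. The second follows from Lemma \ref{lem:flow}, and the third from the first two.

Since $F_j(S,S)=f_j(S)$ and $\ip{\nabla f}{\ns h_j}=b_j$, identity \eqref{eq:A} gives, for $s-2j>1$,
\begin{equation}\label{eq:step}
\ip{v_j}{\Sigma-S}-\ip{v_0}{\ns h_j}-R_j=-f_j(S).
\end{equation}
If $\rho>1$, put $\bar v_k=v_k(S,S)$. Replacing $v_k$ by $\bar v_k$ changes \eqref{eq:step} by $O(\gamma^kt^\rho)=O(\gamma^{s/2})$. If $\rho\le1$, put $\bar v_k=0$. In this case $\|\ns h_k\|\le C\gamma^{(s-1)/2}$ by Lemmas \ref{lem:lip} and \ref{lem:flow}; for $k=1$ this bound includes $h_0$, because $s\le3$. Therefore
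$$\ip{v_0}{\ns h_k}+R_k-f_k(S)=(\tilde b_k-b_k)+F_k(\Sigma,S)-F_k(S,S)-\ip{A[\ns h_k]}{\Sigma-S}=O(\gamma^{s/2}).$$
So in both cases \eqref{eq:step} holds for $\bar v_k$ up to $O(\gamma^{s/2})$, and $\dv^\sharp\bar v_k=0$.

Let $v=\sum_{j<k}v_j+\bar v_k$ and $h_{\ell,\mu}=\sum_{j=1}^kh_j$. Add $\ip{v_0}{\Sigma-S}$ to the sum of the left sides of \eqref{eq:step}, with $\bar v_k$ in place of $v_k$. This accounts for every term of $\mathcal A(v,h_{\ell,\mu})$ except the products $\ip{v_j}{\ns h_i}$ with $i,j\ge1$ and $i+j>k$. These are $O(\gamma^{k+1}+\gamma^{(s+1)/2})$. Hence
\begin{equation}\label{eq:local}
\mathcal A(v,h_{\ell,\mu})=f(\Sigma)-\hat f+O(\gamma^{s/2}),\qquad\|v-\nabla f(\Sigma)\|_N\le C\sqrt\gamma.
\end{equation}
The centering $\hat f$ is the same for all $(\ell,\mu)$.

The function $b_1$ does not involve $K$, and $|h_j|\le C\gamma^2$ for $j\ge2$. Thus there is a constant $C_0$, \emph{independent of $K$}, such that for $\gamma$ small enough in terms of $K$,
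\begin{equation}\label{eq:size}
\Big|\frac n2h_{\ell,\mu}(\Sigma)+\frac{Kq}2\|P_\ell\Sigma-\mu\|_F^2\Big|\le C_0q\qquad\text{on }O_\ell.
\end{equation}

\medskip\noindent\textbf{Part III. The global weight.} Let $\mathcal L$ be an $\eta$-net of $[-\Lambda,\Lambda]$ of constant size, and let $Z_K=\int_\Sym e^{-Kq\|\mu\|_F^2/2}d\mu$. Define
\begin{equation}\label{eq:w}
w(\Sigma)=\frac1{Z_K}\sum_{\ell\in\mathcal L}\int_{\Theta^{2\delta}}\mathbf 1\{\Sigma\in U_{\ell,\mu}\}\,e^{nh_{\ell,\mu}(\Sigma)/2}\,d\mu.
\end{equation}
The integrand is jointly measurable. Indeed, the indicator is that of an open set of pairs $(\Sigma,\mu)$, each $b_j$ is polynomial in $\mu$, and $\tilde b_k$ is an infimum of continuous functions.

By \eqref{eq:size}, where the indicator is nonzero the normalized integrand is within a factor $e^{C_0q}$ of the density of $\mu=P_\ell\Sigma+G/\sqrt{Kq}$. For large $K$, this Gaussian law gives mass at most $e^{-c\eta^2Kq}$ to $\{\|\mu-P_\ell\Sigma\|>\eta\}$. Together with Lemma \ref{lem:tube}(a), this yields
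\begin{equation}\label{eq:wb}
w\le|\mathcal L|e^{C_0q}\ \text{ everywhere},\qquad w\ge\tfrac12e^{-C_0q}\ \text{ on }\Theta^\delta.
\end{equation}
Regard $(\ell,\mu)$ as a hyperparameter, whose law given $\Sigma$ is proportional to the integrand in \eqref{eq:w}. Conditioning further on the data does not change this law. Choose $K$ so large that, for $\Sigma\in\Theta^\delta$,
\begin{equation}\label{eq:mu}
\Pp\big(\|\mu-P_\ell\Sigma\|>\eta\,\big|\,\Sigma\big)\le2|\mathcal L|e^{2C_0q-c\eta^2Kq}\le1/n.
\end{equation}
Fix data with $\|S-\Sigma^*\|<t$. By \eqref{eq:conc} and \eqref{eq:wb}, for large $M$,
\begin{equation}\label{eq:wc}
\Pi_w(\|\Sigma-S\|\ge t\,|X^n)\le8|\mathcal L|e^{2C_0q-cM^2q}\le1/n.
\end{equation}
The constants have been chosen in the order $\eta,C_0,K,M$. Finally we take $\gamma$ small enough that \eqref{eq:size} holds and $3t<\eta$.

Call $(\ell,\mu)$ good if $B(S,2t)\subset U_{\ell,\mu}$. If $\|\Sigma-S\|<t$, then $\Sigma\in\Theta^\delta$ and $B(S,2t)\subset B(\Sigma,\eta)$. So by Lemma \ref{lem:tube}(b), \eqref{eq:mu} and \eqref{eq:wc}, the hyperparameter is good with posterior probability at least $1-2/n$.

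Given a good $(\ell,\mu)$, the prior density on $B(S,2t)\subset\mathcal D$ is proportional to $\pi e^{nh_{\ell,\mu}/2}$. By \eqref{eq:local} and Lemma \ref{lem:crit}(a),
$$\mathsf d\bigg(\frac{\sqrt n(f(\Sigma)-\hat f)}{V_*}\bigg|X^n,\ell,\mu\bigg)\le C\Big(\sqrt n\gamma^{s/2}+\sqrt\gamma+\frac L{\sqrt n}\Big)+3\Pp(\|\Sigma-S\|\ge t\,|X^n,\ell,\mu).$$
Average over the posterior of $(\ell,\mu)$, using convexity of total variation and \eqref{eq:wc}. The excluded data have probability at most $1/n$. This bounds the first term of $\Err$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:prec} \& Proposition \ref{prop:det}}

In both cases $\Pi_w$ is $(L+p+1)$-regular, so \eqref{eq:conc} applies to it with $t=M\sqrt\gamma$.

\begin{proof}[Proof of Proposition \ref{prop:prec}]
Here $w=e^{nh/2}$ with $\ns h=2(p+1)\Sigma/n$. Take $v=-(S^{-1}\Psi\Omega+\Omega\Psi S^{-1})/2$. Since $D\Omega[\Sigma E_i\Sigma]=-E_i$ and $\sum_iE_i^2=\frac{p+1}2I$, we have
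$$\ip v{\Sigma-S}=f(\Sigma)-f(S),\qquad\ip v\Sigma=-f(S),\qquad\dv^\sharp v=\tfrac{p+1}2f(S).$$
Thus $\mathcal A(v,h)=f(\Sigma)-\hat f$ exactly. Both $v$ and $\nabla f$ are $Ct$-close, and $\|v\|_N\le C\sqrt p\|\Phi\|_F$. Lemma \ref{lem:crit}(a) bounds the first term of $\Err$.

The log-density of $S$ has gradient $\frac{n-p-1}2S^{-1}-\frac n2\Omega^*$. Integration by parts in the direction $\Psi$ gives $\E[\zeta(\hat f-f(\Sigma^*))]=-\frac2n\E\ip{\nabla\zeta}\Psi$. Apply Lemma \ref{lem:stein} with $R=0$ and $J=-2\Psi/(\sqrt nV_*)$, for which
$$\ip{\nabla W}J=\frac{n-p-1}n\cdot\frac{2\tr(S^{-1}\Psi S^{-1}\Psi)}{V_*^2}=1+O(t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Fix $S\in B(\Sigma^*,t)$ and let $\mathbb Q=\mathcal W_p(n,(nS)^{-1})$. The posterior of $\Omega$ is proportional to $\pi\,d\mathbb Q$. By the proof of \eqref{eq:conc}, both laws give mass at least $1-1/n$ to $\{\|\Sigma-S\|<t\}$. This is the convex set $(S+tI)^{-1}\prec\Omega\prec(S-tI)^{-1}$, on which the negative log-density of $\mathbb Q$ has Hessian at least $cn$.

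By the logarithmic Sobolev inequality for uniformly log-concave measures on convex sets \cite{BL}, the relative entropy between the two conditioned laws is at most
$$Cn^{-1}\sup\|\nabla_\Omega\log\pi\|_F^2\le CL^2p/n.$$
By Pinsker's inequality, the posterior is within $o(1)$ of $\mathbb Q$ in total variation.

Let $\Xi=\sum_{i=1}^p\log(\chi^2_{n-i+1}/n)$, with independent summands. By Bartlett's decomposition, $\hat f-f(\Sigma^*)$ is distributed as $\Xi-\E\Xi$, and under $\mathbb Q$ so is $\hat f-f(\Sigma)$. When $p=o(n)$, the variable $\sqrt{n/(2p)}(\Xi-\E\Xi)$ converges weakly to $N(0,1)$ \cite{CLZ}. Its density is log-concave, so the convergence holds in total variation \cite[Proposition 2]{CS}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} \& Theorem \ref{thm:single}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=\lceil c_0n^{1-1/s}\rceil-1$ and $\varepsilon^2=d/(32n)$, so that $\varepsilon^s\asymp n^{-1/2}$. By the Varshamov--Gilbert bound \cite[Lemma 4.7]{Mas}, there is $\mathcal V\subset\{\pm1\}^d$ with $\log|\mathcal V|\ge d/8$ and pairwise Hamming distances at least $d/4$. The points $x_\nu=\varepsilon\nu/\sqrt d$, $\nu\in\mathcal V$, are then $\varepsilon$-separated.

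Let $x(\Sigma)=(\sigma_{12},\dots,\sigma_{1,d+1})$, a linear map of norm one. Let $\Sigma_\nu$ be the symmetric matrix that has $x(\Sigma_\nu)=x_\nu$ and otherwise agrees with $I$. Choose a smooth $\beta$ with $\beta(0)=1$ and $\beta=0$ on $[1/9,\infty)$. For $l\le d$ put
$$f^{(l)}(\Sigma)=\sigma_{11}+\frac5{\sqrt n}\sum_{\nu\in\mathcal V}\nu_l\,\beta\big(\|x(\Sigma)-x_\nu\|^2/\varepsilon^2\big).$$
The bumps have disjoint supports, so the $j$-th derivative of the second term is at most $C_jn^{-1/2}\varepsilon^{-j}$. Its $C^s$ norm is therefore bounded, and its gradient tends to zero. Thus $V=\sqrt2\sigma_{11}+o(1)$, and \eqref{eq:smooth} holds. Also $f^{(l)}(\Sigma_\nu)=1+5\nu_l/\sqrt n$.

Suppose that each $f^{(l)}$ had an estimator with error less than $5/\sqrt n$ with probability at least $19/20$ under every $\Sigma_\nu$. Comparing these estimators with $1$ gives a sign vector whose expected Hamming distance from $\nu$ is at most $d/20$. By Markov's inequality, the nearest element of $\mathcal V$ differs from $\nu$ with probability at most $2/5$.

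However, the Kullback--Leibler divergence of the sample under $\Sigma_\nu$ from that under $I$ is $-\frac n2\log(1-\varepsilon^2)\le d/32$. Fano's inequality bounds the average error probability below by $1-(d/32+\log2)/(d/8)$, which tends to $3/4$. This is a contradiction.

So for some $l$, every estimator has error at least $5/\sqrt n\ge3V(\Sigma_\nu)/\sqrt n$ with probability more than $1/20$ under some $\Sigma_\nu$. A standard normal variable exceeds $3$ in absolute value with probability less than $1/100$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Sufficiency follows from Theorem \ref{thm:linear}. For necessity, suppose that $p\ge d:=\lfloor c_0\sqrt n\rfloor$ along a subsequence, with $0<c_0\le1$. Work under the joint law of the data and a posterior draw. If $\Err\to0$, then $\sqrt n(f(\Sigma)-f(I))/V_*$ converges to $N(0,2)$. Hence, uniformly in $i\ne j$,
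$$\sqrt n\,\sigma_{ij}\Rightarrow N(0,2),\qquad\sqrt n\log\sigma_{ii}\Rightarrow N(0,4),\qquad-\sqrt n\log\omega_{ii}\Rightarrow N(0,4).$$
Since $\sigma_{ii}\omega_{ii}\ge1$, the last two variables are ordered. The difference of their arctangents is thus nonnegative, and its mean tends to zero. By tightness, $\sqrt n\log(\sigma_{ii}\omega_{ii})\to0$ in probability, uniformly in $i$. So there is $\epsilon_n\to0$ such that the random set
$$\mathcal J=\{i\le d:\ \sigma_{ii}\omega_{ii}\le1+\epsilon_n/\sqrt n,\ \sigma_{ii}\le2\}$$
satisfies $\min_{i\le d}\Pp(i\in\mathcal J)\to1$.

Let $H$ be the correlation matrix of $\Sigma_{\mathcal{JJ}}$. Then $(H^{-1})_{ii}\le\sigma_{ii}\omega_{ii}$, so the eigenvalues of $H$ satisfy
$$\sum_i\frac{(\lambda_i-1)^2}{\lambda_i}=\tr(H^{-1})-|\mathcal J|\le\epsilon_n.$$
For large $n$ this forces $\lambda_i\le2$, and then $\|H-I\|_F^2\le2\epsilon_n$. On the other hand,
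$$\E\|H-I\|_F^2\ge\frac1{4n}\sum_{i\ne j\le d}\Pp\big(i,j\in\mathcal J,\ \sqrt n|\sigma_{ij}|\ge1\big)\ge c\,c_0^2.$$
This is a contradiction.
\end{proof}

\subsection{Proof of Technical Lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Disintegrate $\mathbb Q$ along the lines $\Omega=\Omega_0+\theta xx^T$, with $\Omega_0\succ0$. Let $y=1/(x^T\Sigma x)$, and let $y_0$ be its value at $\Omega_0$. By the Sherman--Morrison formula and the matrix determinant lemma, $y=y_0+\theta$ and $\det\Omega=(y/y_0)\det\Omega_0$. Also $\Omega\succ0$ exactly when $y>0$. So the conditional density of $y$ is proportional to
$$y^{n/2+a}e^{-n\sigma y/2+g_0(y)},\qquad y>0,$$
with $g_0$ an $L$-Lipschitz function. Its ratio to the density of $\xi/(n\sigma/2+L)$ is nondecreasing, which gives the upper bound on $1/y$. If $n\sigma/2>L$, its ratio to the density of $\xi/(n\sigma/2-L)$ is nonincreasing, which gives the lower bound. Otherwise the lower bound is trivial. Neither bound depends on the line.
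\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stein}]
Total variation can be computed with continuous test functions $\phi:\mathbb R\to[0,1]$. For each such $\phi$ there is a continuously differentiable $\psi$ with
\begin{equation}\label{eq:steineq}
\psi'(x)-x\psi(x)=\phi(x)-\bar\phi,\qquad|\psi|\le2,\qquad|\psi'|\le2,
\end{equation}
where $\bar\phi$ is the mean of $\phi$ under $N(0,1)$ \cite[Lemma 2.4]{CGS}. Let $\chi=\min\{1,(2-\|Y-Y_0\|/t)_+\}$ and take $\zeta=\chi\psi(W)$. Then
$$\E[\chi(\phi(W)-\bar\phi)]=\E\big[\chi\psi'(W)(1-\ip{\nabla W}J)\big]-\E[\chi\psi(W)R]-\E\big[\psi(W)\ip{\nabla\chi}J\big].$$
The first two terms are each at most $2\epsilon$ in absolute value. Since $\|\nabla\chi\|_N\le1/t$, both $|\ip{\nabla\chi}J|$ and $1-\chi$ are at most $\mathbf 1\{\|Y-Y_0\|\ge t\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
(a) The derivative with respect to $\Omega$ in a direction $H$ is $-\ip H{\ns\cdot}$. For Lipschitz $\zeta$ vanishing outside $B(S,2t)$, integration by parts therefore gives
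$$\E\Big[\zeta\,\Big\langle H,\Sigma-S-\ns h-\frac2n\ns\log\pi\Big\rangle\Big|X^n\Big]=\frac2n\E\big[\ip{\nabla\zeta}{\Sigma H\Sigma}\,|X^n\big].$$
Apply this with $H=E_i$ and with $\zeta\ip v{E_i}$ in place of $\zeta$, and sum over $i$. The result is the identity required in Lemma \ref{lem:stein}, for $W=\sqrt n(f-\hat f)/V_*$ and
$$J=\frac{2\Sigma v\Sigma}{\sqrt n\,V_*},\qquad R=\frac{\sqrt n}{V_*}\Big(f-\hat f-\mathcal A(v,h)+\frac2n\ip v{\ns\log\pi}\Big).$$
We have $V_*\asymp\|\Phi\|_F$ and $\|\ns\log\pi\|=\|a\Sigma+\nabla_\Omega g\|\le CL$. Hence $|R|\le C\epsilon$ and $\|J\|\le C/\sqrt n\le t$. Finally, $\ip{\nabla W}J=2\ip{\nabla f}{\Sigma v\Sigma}/V_*^2=1+O(\epsilon)$.

(b) Apply Gaussian integration by parts to $\E[\zeta(S)X_i^THX_i]$, using $\nabla_{X_i}\zeta(S)=\frac2n(\nabla\zeta)X_i$. Averaging over $i$ gives a form of the Stein--Haff identity \cite{Haff}:
\begin{equation}\label{eq:haff}
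\E\big[\zeta(S)\ip H{S-\Sigma^*}\big]=\frac2n\E\ip{\nabla\zeta}{\Gamma H}.
\end{equation}
It holds for all $p$ if $\zeta$ has a bounded continuous gradient. When $p\le n$, so that $S$ has a density, it holds for all Lipschitz $\zeta$. Now argue as in (a), with $J=2\Gamma z/(\sqrt nV_*)$ and $R=\sqrt n(\hat f-f(\Sigma^*)-\mathcal B(z))/V_*$, and use \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Let $m=\|b\|_{C^\rho}$ and
$$\tilde b(x)=\inf_{y\in O}\big\{b(y)+m\gamma^{(\rho-1)/2}d_O(x,y)\big\}.$$
This function is $m\gamma^{(\rho-1)/2}$-Lipschitz for $d_O$, and $\inf b\le\tilde b\le b$. Since $d^\rho-\gamma^{(\rho-1)/2}d\le\gamma^{\rho/2}$ for all $d\ge0$, we also have $\tilde b\ge b-m\gamma^{\rho/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
For $0\le\theta\le1$, the map $Y_\theta(\Sigma)=\varphi_{\theta(\ell-f(\Sigma))}\Sigma$ sends $O_\ell$ into itself and satisfies
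\begin{equation}\label{eq:ode}
Y_\theta=\mathrm{id}+(\ell-f)\int_0^\theta u\circ Y_{\theta'}\,d\theta'.
\end{equation}
Write $s-1=m+\beta$, with $m\ge1$ an integer and $0<\beta\le1$. Differentiating \eqref{eq:ode} $j\le m$ times gives a linear integral equation for $D^jY_\theta$, with the bounded coefficient $(\ell-f)Du(Y_{\theta'})$. Its other terms involve only derivatives of $f$ and $u$ of order at most $j$, and lower derivatives of $Y$. Gronwall's inequality and induction give $\|D^jY_\theta\|\le C$.

In particular, $Y_\theta$ multiplies lengths of paths by at most $C$. So the coefficient and the other terms of the equation for $j=m$ are $\beta$-H\"older for $d_{O_\ell}$. Subtracting this equation at two points and using Gronwall's inequality again gives $Y_\theta\in C^{s-1}$. Then \eqref{eq:ode} shows that $P_\ell-\mathrm{id}=Y_1-\mathrm{id}\in C_N^{s-1}$.

Define
$$\mathcal Tb(\Sigma)=(f(\Sigma)-\ell)\int_0^1\frac{2b}{V^2}(Y_\theta\Sigma)\,d\theta=\int_0^{f(\Sigma)-\ell}\frac{2b}{V^2}(\varphi_\tau P_\ell\Sigma)\,d\tau.$$
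The first expression gives the norm bounds. The second shows that the derivative of $\mathcal Tb$ along $u$ is $2b/V^2$, which is the required equation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
The flow has speed at most $C$. In (a), therefore, $P_\ell\Sigma$ exists, and the trajectory of $\mu$ stays within $C\eta$ of $\Sigma$ for $|\tau|\le\eta$. For small $\eta$ this gives $\mu\in\Theta^{2\delta}$ and $[-\eta,\eta]\subset I_\mu$, which proves (a).

For (b) we use the following consequence of Gronwall's inequality and the bound $2\Lambda$ on durations. If a piece of trajectory lies in $\Theta^{2\delta}$, then a trajectory starting at distance $\epsilon\le c$ from its initial point exists for the same times and stays within $C\epsilon$ of it. This holds in either time direction.

Let $\tau=f(\Sigma)-\ell\in I_\mu$. Since $\Sigma=\varphi_\tau P_\ell\Sigma$, we get $\|\Sigma-\varphi_\tau\mu\|\le C\eta$, and so $\varphi_\tau\mu\in\Theta^{\delta+C\eta}$. For $\Sigma'\in B(\Sigma,\eta)$, the number $\tau'=f(\Sigma')-\ell$ is within $\Lambda\eta$ of $\tau$. For small $\eta$, the bound on the speed gives $\tau'\in I_\mu$ and $\|\Sigma'-\varphi_{\tau'}\mu\|\le C\eta$. Following both trajectories for time $-\tau'$ shows that $\varphi_{-\tau'}\Sigma'$ exists. Thus $\Sigma'\in O_\ell$, and hence $\Sigma'\in U_{\ell,\mu}$.
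\end{proof}

\end{document}
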